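\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Total dissipation by unforced and by integrable flows]{Total dissipation by unforced Navier-Stokes flows and by integrable velocity fields}
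\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a weak solution $v$ of the three-dimensional Navier-Stokes equations, with no force and no friction, which totally dissipates every zero-mean passive scalar at time $t=1$, for every viscosity $\nu>0$. It does the same to every Leray-Hopf solution of the Navier-Stokes equations advected by $v$. The field belongs to $L^{1,\infty}_tL^2_x$, and we prove that $L^1_tL^2_x$ is impossible. More precisely, in every dimension $d\geq2$, an incompressible field in $L^1_tL^2_x$ can totally dissipate all scalars for all $\nu$ in a set $\V$ if and only if $\sum_{\nu\in\V}\nu<\infty$. In that case it can be chosen in $L^1_tL^\infty_x$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A scalar $\rho$ that diffuses while being carried by an incompressible fluid obeys
\begin{equation}\label{eq:AD}
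\partial_t\rho+v\cdot\nabla\rho=\nu\Delta\rho .
\end{equation}
We work on $\T^d=(\R/\Z)^d$, $d\ge2$. The velocity $v$ is divergence-free, the viscosity (or diffusivity) $\nu$ is positive, and $\rho_0\in L^2$ has zero mean. Dissipation is called \emph{anomalous} if $\liminf_{\nu\to0}\|\rho_1\|_{L^2}<\|\rho_0\|_{L^2}$. We study the extreme case of \emph{total} dissipation, in which
\begin{equation}\label{eq:total}
\lim_{t\uparrow1}\|\rho_t\|_{L^2}=0
\end{equation}
holds at positive $\nu$. We also consider the nonlinear system
\begin{equation}\label{eq:ANS}
\partial_tu+(u\cdot\nabla)u+(v\cdot\nabla)u+\nabla p=\nu\Delta u,\qquad \dvg u=0 .
\end{equation}

Hofmanov\'a, Pappalettera, Zhu and Zhu \cite{HPZZ} found a random field $v$ such that, for each $\rho_0$ and each $\nu\in(0,1)$, \eqref{eq:total} holds almost surely. Their field solves
\begin{equation}\label{eq:NS}
\partial_tv+\dvg(v\otimes v)+\nabla p_v=\Delta v+f,\qquad\dvg v=0,
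\end{equation}
where $f$ consists of a friction and a noise, both of which diverge as $t\uparrow1$. The field itself is not integrable up to $t=1$. This leaves two questions: is the force needed, and is the loss of integrability needed? We answer both.

\subsection{Main results}
Solutions of \eqref{eq:AD} and \eqref{eq:ANS} are required to satisfy the energy inequality, as in \cite{HPZZ}; see Definition \ref{def:sol}. Our first theorem removes the noise and the friction.

\begin{thm}\label{thm:NS}
Let $d=3$ and $\varepsilon>0$. There is a distributional solution $v\in C([0,1),L^2\cap W^{1,1})$ of \eqref{eq:NS} with $f=0$ and
\begin{equation}\label{eq:rate}
\|v_t\|_{L^2}\le\frac{\varepsilon}{1-t},\qquad 0\le t<1,
\end{equation}
such that, for every $\nu>0$:
\begin{enumerate}
\item[(i)] every weak solution of \eqref{eq:AD} with zero-mean datum in $L^2$ satisfies \eqref{eq:total};
\item[(ii)] every Leray-Hopf solution of \eqref{eq:ANS} with zero-mean datum in $L^2$ satisfies $\lim_{t\uparrow1}\|u_t\|_{L^2}=0$.
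\end{enumerate}
Moreover, given any continuous $\eta:[0,1)\to(0,\infty)$, properties \eqref{eq:rate}, (i) and (ii) also hold for some solution $v\in C^\infty(\T^3\times[0,1))$ of \eqref{eq:NS} with $f=\dvg R$ and $\|R_t\|_{L^1}\le\eta(t)$.
\end{thm}

By \eqref{eq:rate}, $\|v_t\|_{L^2}$ is in weak $L^1$. The next result shows that it cannot be in $L^1$, whatever equation $v$ solves, even if only one datum is to be dissipated. We call $\V\subset(0,\infty)$ \emph{summable} if it is at most countable and $\sum_{\nu\in\V}\nu<\infty$.

\begin{thm}\label{thm:obs}
Let $d\ge2$, let $v\in L^1((0,1),L^2)$ be divergence-free and let $0\neq\rho_0\in L^2$. The set of $\nu>0$ for which every weak solution of \eqref{eq:AD} with datum $\rho_0$ satisfies \eqref{eq:total} is summable.
\end{thm}

Summability is the only obstruction.

\begin{thm}\label{thm:int}
Let $d\ge2$ and let $\V$ be summable. There is a divergence-free $v\in C^\infty(\T^d\times(0,1))$ with
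\[
\int_0^1\|v_t\|_{L^\infty}\,dt\le C_d,
\]
where $C_d$ depends only on $d$, with the following property. For every $\nu\in\V$ and every zero-mean $\rho_0\in L^2$, the weak solution of \eqref{eq:AD} is unique and satisfies
\[
\lim_{t\uparrow1}\|\rho_t\|_{L^2}=0,\qquad 2\nu\int_0^1\|\nabla\rho_t\|_{L^2}^2\,dt=\|\rho_0\|_{L^2}^2 .
\]
\end{thm}

For infinite $\V$ this dissipation is both total and anomalous. It also controls the viscosities outside $\V$. When $v\in L^1((0,1),L^2)$, the equation shows that $\rho_t$ has a weak limit as $t\uparrow1$, which we denote by $\rho_1$.

\begin{cor}\label{cor:rate}
Let $\omega:(0,1]\to(0,\infty)$ be non-decreasing with $\omega(0^+)=0$. The field in Theorem \ref{thm:int} can be chosen so that, for all zero-mean $\rho_0\in L^2$ and all $\nu\in(0,1)$,
\[
\|\rho_1\|_{L^2}\le e^{-\omega(\nu)/\nu}\|\rho_0\|_{L^2}.
\]
Conversely, for $v$ and $\rho_0$ as in Theorem \ref{thm:obs}, there are weak solutions $\rho^\nu$ such that $\limsup_{\nu\to0}\nu\log\|\rho^\nu_1\|_{L^2}>-\infty$.
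\end{cor}

\subsection{Known deterministic results}
Anomalous dissipation by H\"older continuous fields was established in \cite{DEIJ,CCS,AV,EL}, and recently for every concave non-Osgood modulus of continuity in \cite{LLT}. Burczak, Sz\'ekelyhidi and Wu \cite{BSW} used convex integration to make the advecting field a weak solution of the Euler equations. These results concern the limit $\nu\to0$ and do not give \eqref{eq:total}.

Two works are closest to ours. Rowan \cite{R1} obtained \eqref{eq:total} for all data and all $\nu$ by accelerating a relaxation enhancing flow. For an exponential mixer his bound on the velocity, which holds in every $C^k$ norm, is of order $|\log(1-t)|^4/(1-t)$. Hess-Childs and Rowan \cite{HCR} constructed, for each $\alpha<1$, a field in $L^\infty_tC^\alpha_x$ with $\|\rho_1\|_{L^1}\lesssim\nu^{(1-\alpha)^2/72}\|\rho_0\|_{L^1}$ for all zero-mean data. They point out that the fields of \cite{HPZZ,R1} are not in $L^1_tL^\infty_x$, and that bounded fields cannot produce \eqref{eq:total}, by \cite{Poon}. Neither paper imposes a fluid equation on $v$. For particular data, Rowan \cite{R2} obtained double exponential decay with a bounded field, using diffusion to transfer the solution exactly between Fourier modes.

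\subsection{Known stochastic results}
For anomalous dissipation by white-in-time fields we refer to \cite{R3,Ag}. In \cite{HPZZ} the velocity is correlated in time and has Leray-Hopf regularity on compact subintervals of $[0,1)$. The exceptional null set is allowed to depend on $\rho_0$ and $\nu$. For \eqref{eq:ANS} in three dimensions, \cite{HPZZ} covers the progressively measurable Leray-Hopf solutions. Its deterministic consequence is that, for each $u_0$ and $\nu$, some field $v$ dissipates at least one Leray-Hopf solution.

\subsection{Our contribution}
In Theorem \ref{thm:NS}, one deterministic solution of the unforced equations serves all data, all viscosities and all Leray-Hopf solutions. Its time integrability is optimal by Theorem \ref{thm:obs}, which also shows that the non-integrability in \cite{HPZZ,R1} is unavoidable. Theorem \ref{thm:int} gives, to our knowledge, the first integrable field that totally dissipates all data at even one positive viscosity. Together with Theorem \ref{thm:obs}, it determines the sets of viscosities that an integrable field can serve.

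The results have the following limits. Theorem \ref{thm:NS} is three-dimensional. Its unforced solution is not a Leray-Hopf solution, as Theorem \ref{thm:obs} forbids this; the local regularity of \cite{HPZZ} is recovered in the smooth version, at the price of a small force. The field in Theorem \ref{thm:int} is not claimed to solve a fluid equation. The rate in Corollary \ref{cor:rate} is much faster than that of \cite{HCR}, but the field is less regular.

\subsection{Organization of the paper}
Section \ref{sec:ideas} describes the two constructions. Section \ref{sec:NS} proves Theorems \ref{thm:NS} and \ref{thm:obs}. Section \ref{sec:int} proves Theorem \ref{thm:int} and Corollary \ref{cor:rate}.

\section{Main ideas of the construction}\label{sec:ideas}

Throughout, $\la f,g\ra=\int_{\T^d}f\cdot g$, without complex conjugation, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Structure of the Navier-Stokes flow}
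Choose three thin disjoint tubes in $\T^3$, the $j$-th parallel to $e_j$. Let $\phi_j$ be smooth, independent of $x_j$ and supported in the $j$-th tube, with $\int\phi_j=0$ and $\int\phi_j^2=1$. The Mikado flow $W=\sum_j\phi_je_j$ of Daneri and Sz\'ekelyhidi \cite{DS} satisfies $\dvg W=0$ and $\dvg(W\otimes W)=0$. We write $W_\lambda(x)=W(\lambda x)$, and likewise for other functions.

Fix $a\in C_c^\infty((1,2))$ with $\int a^2=1$. For $q\ge1$ put
\[
\lambda_q=2^q,\qquad I_q=[1-2\lambda_q^{-2},\,1-\lambda_q^{-2}],\qquad a_q(t)=a(\lambda_q^2(1-t)).
\]
The intervals $I_q$ are disjoint. For $\alpha\in(0,1)$ let
\begin{equation}\label{eq:vbar}
\bar v=\sum_{q\ge1}\bar v^q,\qquad \bar v^q(x,t)=\alpha\lambda_q^2a_q(t)W_{\lambda_q}(x).
\end{equation}
Each burst moves the fluid by a distance of order $\alpha$ during the diffusive time of its own length scale. Bursts on this time scale also appear, for a different purpose, in \cite{CL}. We detect the resulting dissipation with a corrector, a deterministic relative of those in \cite{HPZZ}. The estimate tolerates any perturbation of $\bar v$ in $L^\infty_tL^{3/2}_x$. This leaves room to remove the force by convex integration, a strategy that goes back to \cite{BSW} in the Euler case.

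\subsection{The viscosity as a variable}
The solution of \eqref{eq:AD} is a bounded holomorphic function of $\nu$ in the right half-plane. (Analyticity in this parameter is classical for effective diffusivities \cite{AM}.) The summability in Theorem \ref{thm:obs} is the Blaschke condition on its zeros.

For the converse we build $v$ outwards from $t=1/2$, adding pieces alternately on the right and on the left. Transposing the solution operator exchanges the two sides. The $n$-th piece moves the fluid by $O(2^{-n})$ and nearly annihilates a finite-dimensional space of data. To do this for all $\nu\in\V$ at once, it has to act on each $\nu$ in a prescribed way. Arranging two portions of fluid in fine stripes and waiting briefly damps their difference by factors $e^{-s\nu}$, with $s$ at our disposal. When $\V$ is summable, combinations of these factors are rich enough on $\V$ to cancel all errors.

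\section{Total dissipation by solutions of the Navier-Stokes equations}\label{sec:NS}

The main step towards Theorem \ref{thm:NS} is the following statement.

\begin{prop}\label{prop:robust}
Let $d=3$ and $v=\bar v+z$, where $z\in L^1_{loc}([0,1),L^2)\cap L^\infty((0,1),L^{3/2})$ is divergence-free. Then (i) and (ii) of Theorem \ref{thm:NS} hold for every $\nu>0$.
\end{prop}

We use the following notion of solution.

\begin{definition}\label{def:sol}
Let $v\in L^1_{loc}([0,1),L^2)$ be divergence-free. A weak solution of \eqref{eq:AD} is a function $\rho\in C_w([0,1),L^2)\cap L^2((0,1),H^1)$ such that
\[
\la\rho_t,g\ra=\la\rho_0,g\ra+\int_0^t\la\rho_s,v_s\cdot\nabla g+\nu\Delta g\ra\,ds
\]
for all $g\in C^\infty(\T^d)$ and $t<1$, and such that, for $s=0$ and for almost every $s\in(0,1)$,
\begin{equation}\label{eq:energy}
\|\rho_t\|^2+2\nu\int_s^t\|\nabla\rho_r\|^2dr\le\|\rho_s\|^2\qquad\text{for all }t\in(s,1).
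\end{equation}
Leray-Hopf solutions of \eqref{eq:ANS} are defined in the same way, with $u$ and $g$ divergence-free vector fields and with $v_s+u_s$ in place of $v_s$.
\end{definition}

Such solutions exist. Indeed, the Galerkin approximations are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and their Fourier coefficients are locally equicontinuous. A subsequence therefore converges in $C_wL^2$ and in $L^2_{t,x}$, locally in time, and the limit is a solution.

\subsection{The corrector}
Let $H$ denote either the zero-mean scalars or the zero-mean divergence-free vector fields in $L^2(\T^3)$.

\begin{lem}\label{lem:corr}
For every integer $\lambda\ge2$ there is a symmetric finite-rank operator $L$ on $H$, with smooth range, such that for $u\in H\cap H^1$, uniformly in $\lambda$,
\begin{gather}
\|Lu\|_{L^6}+\lambda^{-1}\|\nabla Lu\|_{L^6}\lesssim\|u\|,\label{eq:L1}\\
|\la u,Lu\ra|+\big|\la u,W_\lambda\cdot\nabla Lu\ra-\|u\|^2\big|\lesssim\lambda^{-1}\|u\|\|\nabla u\|.\label{eq:L2}
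\end{gather}
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto frequencies $0<|k|\le\lambda/2$. Call an operator \emph{oscillatory of order $m$} if it is a finite sum of terms $u\mapsto\Theta_\lambda K\Pi u$. Here $\Theta$ is a smooth zero-mean function, possibly matrix-valued, that does not depend on $\lambda$, and $K$ is a Fourier multiplier with $|K(k)|\lesssim|k|^m$ for $0<|k|\le\lambda/2$. The range of such an operator contains only frequencies $|k|\ge\lambda/2$. We first find $T:H\to H$ such that
\begin{equation}\label{eq:T}
T\text{ is oscillatory of order }-1,\qquad W_\lambda\cdot\nabla T-\Pi\text{ is oscillatory of order }0.
\end{equation}

For scalars take $Tu=\sum_j(\phi_j)_\lambda\,\partial_j\Delta^{-1}\Pi u$. The tubes are disjoint and $\partial_j\phi_j=0$, so
\[
W_\lambda\cdot\nabla Tu=\sum_j(\phi_j^2)_\lambda\,\partial_j^2\Delta^{-1}\Pi u .
\]
Since $\int\phi_j^2=1$, \eqref{eq:T} follows.

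For vector fields put $M_j=\int(|\nabla\phi_j|^2\mathrm{Id}-\nabla\phi_j\otimes\nabla\phi_j)$. If $\xi\ne0$, then $\xi\cdot M_j\xi=\int|\nabla\phi_j\times\xi|^2>0$, because a non-zero function supported in a thin tube cannot be constant on all planes orthogonal to $\xi$. Take
\[
Tu=\lambda^{-1}\sum_j\curl\big((\nabla\phi_j)_\lambda\times\psi_j\big),\qquad\psi_j=M_j^{-1}\partial_j\Delta^{-1}\Pi u .
\]
The $j$-th term equals
\[
(\nabla^2\phi_j-\Delta\phi_j\,\mathrm{Id})_\lambda\psi_j+\lambda^{-1}\big((\nabla\phi_j)_\lambda\dvg\psi_j-((\nabla\phi_j)_\lambda\cdot\nabla)\psi_j\big).
\]
Applying $W_\lambda\cdot\nabla$ multiplies it by $(\phi_j)_\lambda$ and replaces $\psi_j$ by $\partial_j\psi_j$. Since $\int\phi_j(\nabla^2\phi_j-\Delta\phi_j\mathrm{Id})=M_j$ and $\int\phi_j\nabla\phi_j=0$, we again obtain \eqref{eq:T}.

Let $u^h$ be the part of $u$ with frequencies $|k|\ge\lambda/2$, so that $\|u^h\|\lesssim\min\{\|u\|,\lambda^{-1}\|\nabla u\|\}$. By \eqref{eq:T},
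\[
|\la u,Tu\ra|+\big|\la u,W_\lambda\cdot\nabla Tu\ra-\|u\|^2\big|\lesssim\|u^h\|\|u\| .
\]
The adjoint $T^*$ in $H$ satisfies $T^*u=T^*u^h$, $\|\nabla T^*u\|\lesssim\|u^h\|$ and $\|\nabla^2T^*u\|\lesssim\lambda\|u\|$. Hence $L=T+T^*$ satisfies \eqref{eq:L2}. The embedding $H^1\subset L^6$ gives \eqref{eq:L1} for both $T$ and $T^*$.
\end{proof}

\subsection{Dissipation}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
We prove (ii). For (i), omit the nonlinear term. Constants may depend on $\nu$, $\alpha$, $z$ and $\|u_0\|$, but not on $q$.

Let $\lambda=\lambda_q$, take $L$ from Lemma \ref{lem:corr}, and put $J(t)=\frac12\la u_t,Lu_t\ra$. This is a quadratic polynomial in finitely many pairings of $u_t$ with test functions. It is therefore absolutely continuous, with
\[
J'=\la u,(v\cdot\nabla)Lu\ra-\nu\la\nabla u,\nabla Lu\ra-\la(u\cdot\nabla)u,Lu\ra .
\]
By \eqref{eq:L1} and $\|u_t\|\le\|u_0\|$,
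\begin{align*}
|\la u,(z\cdot\nabla)Lu\ra|+\nu|\la\nabla u,\nabla Lu\ra|&\le\big(\|u\|_{L^6}\|z\|_{L^{3/2}}+\nu\|\nabla u\|\big)\|\nabla Lu\|_{L^6}\lesssim\lambda\|\nabla u\|,\\
|\la(u\cdot\nabla)u,Lu\ra|&\le\|u\|_{L^3}\|\nabla u\|\|Lu\|_{L^6}\lesssim\|\nabla u\|^{3/2}.
\end{align*}
Together with \eqref{eq:L2}, this gives almost everywhere on $I_q$
\[
\big|J'-\alpha\lambda^2a_q\|u\|^2\big|\lesssim\lambda\|\nabla u\|+\|\nabla u\|^{3/2},\qquad|J|\lesssim\lambda^{-1}\|\nabla u\| .
\]
Multiply by $a_q$ and integrate by parts. Since $|a_q'|\lesssim\lambda^2$ and $|I_q|=\lambda^{-2}$, we get
\[
\int_{I_q}\lambda^2a_q^2\|u\|^2dt\lesssim D_q^{1/2}+D_q^{3/4},\qquad D_q:=\int_{I_q}\|\nabla u\|^2dt .
\]
The weight $\lambda^2a_q^2$ has integral one. By \eqref{eq:energy}, the left-hand side therefore bounds $\|u_t\|^2$ for every $t>\max I_q$. Finally $D_q\to0$, because $\sum_qD_q<\infty$.
\end{proof}

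\subsection{Removing the force}
We use the scheme of Buckmaster and Vicol \cite{BV} in the form given by Luo and Titi. Consider, on $\T^3\times\R$ and with $R$ symmetric, the system
\begin{equation}\label{eq:NSR}
\partial_tv+\dvg(v\otimes v)+\nabla p=\mu\Delta v+\dvg R,\qquad\dvg v=0 .
\end{equation}

\begin{lem}[{\cite[Lemma 1 with $\theta=1$]{LT}}]\label{lem:LT}
Let $\mu,\delta,\delta'>0$, and let $(v,R)$ be a smooth solution of \eqref{eq:NSR}, compactly supported in time, with $\|R\|_{L^\infty_tL^1_x}\le\delta$. There is a smooth solution $(v',R')$, with time support in the $\delta$-neighbourhood of that of $(v,R)$, such that
\[
\|R'\|_{L^\infty_tL^1_x}\le\delta',\qquad\|v'-v\|_{L^\infty_tW^{1,1}_x}\le\delta',\qquad\|v'-v\|_{L^\infty_tL^2_x}\le C_0\delta^{1/2}.
\]
Here $C_0$ is an absolute constant.
\end{lem}

For viscosity one, the neighbourhood can be made as small as we like. Indeed, $(\mu v(\mu t),\mu^2R(\mu t))$ solves \eqref{eq:NSR} with viscosity $\mu<1$. Apply the lemma to this pair with parameters $\mu^2\delta$ and $\mu^2\delta'$, and scale back. The three bounds still hold, and the support grows by at most $\mu^3\delta$.

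\begin{proof}[Proof of Theorem \ref{thm:NS}]
Put $G=\nabla\Delta^{-1}W+(\nabla\Delta^{-1}W)^T$, so that $\dvg G=W$. Then $\bar v^q$ solves \eqref{eq:NSR} with $\mu=1$ and stress
\[
\bar R^q=\alpha\lambda_qa_q'G_{\lambda_q}-\alpha\lambda_q^3a_q(\Delta G)_{\lambda_q},\qquad\|\bar R^q\|_{L^\infty_tL^1_x}\le\delta_0:=C\alpha\lambda_q^3 .
\]
Let $\delta_n=2^{-n}\alpha$ for $n\ge1$. Apply Lemma \ref{lem:LT} successively with $(\delta,\delta')=(\delta_n,\delta_{n+1})$, $n\geq0$, keeping all supports in a fixed compact subset of the interior of $I_q$. The velocities converge in $C(\R,L^2\cap W^{1,1})$ and the stresses tend to zero. The limit $v^q$ solves \eqref{eq:NS} with $f=0$, and
\[
\|v^q-\bar v^q\|_{L^\infty_tW^{1,1}_x}\le\alpha,\qquad\|v^q\|_{L^\infty_tL^2_x}\le C\alpha^{1/2}\lambda_q^2,
\]
with $C$ independent of $\alpha$ and $q$.

The time supports are disjoint and locally finite in $[0,1)$, so $v=\sum_qv^q$ is a solution there. Since $\lambda_q^2\le2/(1-t)$ on $I_q$, \eqref{eq:rate} holds for small $\alpha$. Since $W^{1,1}\subset L^{3/2}$, Proposition \ref{prop:robust} gives (i) and (ii). For the smooth version, apply Lemma \ref{lem:LT} only once on each $I_q$, with $\delta'=\min\{\alpha,\min_{I_q}\eta\}$.
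\end{proof}

\subsection{Solutions that survive an integrable field}\label{ssec:obs}
We use an invariant cone, as in the theory of inertial manifolds \cite{FST}.

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Choose an integer $\Lambda$ such that the projection $\Pi$ onto $|k|^2\le\Lambda$ satisfies $\|(1-\Pi)\rho_0\|\le\frac12\|\Pi\rho_0\|$. For $n>\Lambda$ let $\rho^{n,\nu}$ be the Galerkin approximation on the modes $|k|\le n$. It solves a linear ODE with integrable coefficients, so it is holomorphic in $\nu\in\mathbb C$. Transport is skew-adjoint, so $\|\rho^{n,\nu}_t\|\le\|\rho_0\|$ for $\re\nu>0$. By Montel's theorem, along a subsequence $\Pi\rho_1^{n,\nu}\to F(\nu)$ for all $\re\nu>0$, where $F$ is bounded and holomorphic.

We claim that $F(\nu)\ne0$ for all large real $\nu$. Put $m=\|\Pi\rho^{n,\nu}\|$ and $h=\|(1-\Pi)\rho^{n,\nu}\|$. We have $|\la v\cdot\nabla\Pi\rho^{n,\nu},(1-\Pi)\rho^{n,\nu}\ra|\le Kmh$, where $K(t)=C_\Lambda\|v_t\|$ is integrable. Hence
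\[
\tfrac12(m^2)'\ge-4\pi^2\nu\Lambda m^2-Kmh,\qquad\tfrac12(h^2)'\le-4\pi^2\nu(\Lambda+1)h^2+Kmh .
\]
As long as $m>0$ and $y:=h^2/m^2\le1$, it follows that
\[
y'\le-8\pi^2\nu y+4K,\qquad(\log m)'\ge-4\pi^2\nu\Lambda-K .
\]
Since $K\in L^1$, there is $\nu_*$ such that $4\int_0^te^{-8\pi^2\nu(t-s)}K(s)\,ds\le\frac14$ for all $t\le1$ and $\nu\ge\nu_*$. As $y(0)\le\frac14$, a continuity argument gives $y\le\frac12$ on $[0,1]$ and
\[
m(1)\ge\|\Pi\rho_0\|\exp\big(-4\pi^2\nu\Lambda-\|K\|_{L^1}\big).
\]
This bound is uniform in $n$, which proves the claim.

The real zeros of $F$ thus lie in $(0,\nu_*)$. They satisfy the Blaschke condition $\sum\nu/(1+\nu^2)<\infty$, so they form a summable set. For each $\nu>0$, a further subsequence converges in $C_w([0,1],L^2)$ to a weak solution with $\Pi\rho_1=F(\nu)$. If $F(\nu)\ne0$, this solution violates \eqref{eq:total}.
\end{proof}

\section{Total dissipation by integrable velocity fields}\label{sec:int}

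After enlarging $\V$, we may assume that $\V=\{\nu_1>\nu_2>\dots\}$ is infinite. The set $\V_0=\V\cup\{0\}$ is compact. We write $\HH=\{\re\nu>0\}\cup\{0\}$.

\subsection{An algebra of functions of the viscosity}
Let $X$ be the space of functions on $\V_0$ of the form
\[
F(\nu)=\int_{[0,\infty)}e^{-s\nu}\,d\mu(s),
\]
with $\mu$ a finite complex measure. Let $\|F\|_X$ be the infimum of the total variations of such $\mu$. As a quotient of the convolution algebra of measures, $X$ is a commutative unital Banach algebra. Its elements are continuous, and $\sup|F|\le\|F\|_X$. Put
\[
N(\nu)=\nu,\qquad E_s(\nu)=e^{-s\nu},\qquad\Psi_s=\sum_{j\in\Z}|\hat\zeta(j)|^2E_{j^2s}=\frac8{\pi^2}\sum_{j\ge1\text{ odd}}j^{-2}E_{j^2s},
\]
where $\zeta(x)=\operatorname{sign}\sin(2\pi x)$. Since $\|E_s\|_X\le1$, Parseval's identity gives
\begin{equation}\label{eq:heat}
\|\la e^{\nu t\Delta}f,g\ra\|_X\le\|f\|\|g\|,\qquad f,g\in L^2,\quad t\ge0 .
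\end{equation}

Summability enters only through Newman's inequality \cite{New}: if $p(s)=\sum_jc_je^{-\kappa_js}$ is a finite real sum with distinct $\kappa_j>0$, then
\begin{equation}\label{eq:Newman}
\sup_{s\ge0}|p'(s)|\le11\Big(\sum_j\kappa_j\Big)\sup_{s\ge0}|p(s)| .
\end{equation}

\begin{lem}\label{lem:X}
\begin{enumerate}
\item[(i)] $N\in X$, and $s\mapsto E_s$ is continuous in $X$.
\item[(ii)] An element of $X$ without zeros on $\V_0$ is invertible in $X$.
\item[(iii)] Let $F$ be continuous on $\HH$ and holomorphic for $\re\nu>0$, with $|F|+|F'|\le K(1+|\nu|)$ there. Then $F\in X$ and $\|F\|_X\le C_\V K$.
\item[(iv)] Every real $F\in X$ is a limit in $X$ of finite sums $\sum c_i\Psi_{s_i}$ with $c_i\in\R$, $s_i>0$ and $\sum|c_i|\le2\|F\|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $J\ge0$ and $\sigma_J=\sum_{j>J}\nu_j$. By \eqref{eq:Newman}, the functional $p\mapsto-p'(0)$ has norm at most $11\sigma_J$ on the span of $\{e^{-\nu_js}\}_{j>J}$ in $C_0([0,\infty))$. The Hahn-Banach and Riesz theorems give $G_J\in X$ with $\|G_J\|_X\le11\sigma_J$ and $G_J(\nu_j)=\nu_j$ for $j>J$. By continuity $G_J(0)=0$. Thus $N=G_0\in X$, and $E_s=\exp(-sN)$ is continuous in $s$.

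(ii) By (i), each $F\in X$ is a Bochner integral $\int\exp(-sN)\,d\mu(s)$. A character $\chi$ of $X$ therefore satisfies $\chi(F)=\int e^{-sz}d\mu(s)$, where $z=\chi(N)$. In $X$ we have
\[
(N-G_J)\prod_{j\le J}(N-\nu_j)=0 .
\]
So either $z\in\V$, or $|z|=|\chi(G_J)|\le11\sigma_J$ for every $J$, in which case $z=0$. Every character is thus evaluation at a point of $\V_0$, and Gelfand's theorem gives (ii).

(iii) The function $G=F/(1+\nu)^2$ and its derivative have norm $\lesssim K$ in the Hardy space $H^2$ of the half-plane. By the Paley-Wiener theorem, $G$ is the Laplace transform of a function $g$ with $\|(1+s)g\|_{L^2(0,\infty)}\lesssim K$. Hence $\|G\|_X\le\|g\|_{L^1}\lesssim K$, and $F=(1+N)^2G$.

(iv) By (i), the unit ball $\mathcal U$ of the real elements of $X$ is the closed convex hull of $\{\pm E_s\}_{s>0}$. Let $\mathcal K$ be the closed convex hull of $\{\pm\Psi_s\}_{s>0}$, and let $c=\pi^2/8$. Since $E_s=c\Psi_s-\sum_{j\ge3\text{ odd}}j^{-2}E_{j^2s}$, the ball $\mathcal U$ lies in the closure of $c\mathcal K+(c-1)\mathcal U$. Iterating gives $\mathcal U\subset\frac{c}{2-c}\mathcal K\subset2\mathcal K$.
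\end{proof}

\subsection{Stirrings}
A \emph{stirring} of duration $\theta$ is a divergence-free field $w\in C_c^\infty(\T^d\times(0,\theta))$. Its \emph{length} is $\int_0^\theta\|w_t\|_{L^\infty}dt$. We denote a stirring by the family $S=(S^\nu)_{\nu\in\HH}$ of solution operators of \eqref{eq:AD}, with velocity $w$, from time $0$ to time $\theta$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] $S^\nu$ is a contraction on $L^2$ that preserves constants and means. Compositions of stirrings are stirrings. The transpose $S^T$ is the stirring $-w_{\theta-t}$. The operator $S^0$ is composition with a volume-preserving diffeomorphism.
\item[(S2)] For real $\nu>0$, $S^\nu$ is injective, by backward uniqueness \cite{LM}. Its range consists of real-analytic functions, because $w$ vanishes near $t=\theta$.
\item[(S3)] $S^\nu$ is bounded on each $H^m$, uniformly in $\nu\in\HH$, by the energy estimate. By Duhamel's formula, $S^\nu-S^{\nu'}$ has norm $\lesssim|\nu-\nu'|$ from $H^{m+2}$ to $H^m$, and $S^\nu$ is holomorphic for $\re\nu>0$.
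\end{enumerate}
Let $\D$ be the class of families $f=(f^\nu)_{\nu\in\HH}$ which, as maps into each $H^m$, are bounded, Lipschitz, and holomorphic for $\re\nu>0$. It contains $C^\infty(\T^d)$, and stirrings preserve it by (S3). By Lemma \ref{lem:X}(iii),
\begin{equation}\label{eq:D}
\la f,g\ra\in X\quad\text{and}\quad\sum_{k\in\Z^d}\|\hat f(k)\|_X<\infty\qquad\text{for }f,g\in\D .
\end{equation}

The next lemma follows Shnirelman's idea of discretizing flows by permutations \cite{Sh}. Measure-preserving bijections are understood modulo null sets.

\begin{lem}\label{lem:perm}
Let $\Phi$ be a measure-preserving bijection of an open cube $B$ of side $\ell\le1$. There are stirrings $S_r$, supported in $B$ and of length at most $C_d\ell$, such that $S_r^0f\to f\circ\Phi$ in $L^2(B)$ for every $f\in L^2(B)$.
\end{lem}

\begin{proof}
The maps that can be approximated with a given length form a closed set for convergence in measure. Under composition, the lengths add. By the weak approximation theorem \cite{Hal}, $\Phi$ is a limit in measure of permutations of $M^d$ equal subcubes, with $M\to\infty$. Since the subcubes shrink, each permutation may be replaced by any measure-preserving bijection that permutes the subcubes in the same way.

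Every permutation of the grid $\{1,\dots,M\}^d$ is a product of at most $(2d-1)M$ rounds, each consisting of disjoint transpositions of neighbours \cite{ACG}. Disjoint transpositions can be performed simultaneously. So it suffices to exchange two adjacent subcubes, within their union, with length $O(\ell/M)$.

After scaling, the union is $(-2,2)\times(-1,1)^{d-1}$. We approximate $(x_1,x_2,x')\mapsto(-x_1,-x_2,x')$ with length $O(1)$. For even $p$ let $\psi=((x_1/2)^p+x_2^p)^{2/p}$. Its gradient is bounded on this box, uniformly in $p$. Since $\psi$ is homogeneous of degree two, all non-trivial orbits of $\nabla^\perp\psi$ have the same period, equal to the area of $\{\psi\le1\}$ and so at most $8$. Since $\psi$ is even, the half-period map is $-\mathrm{Id}$. For cutoffs $\chi\in C_c^\infty((0,1))$ and $\tilde\chi\in C_c^\infty((-1,1)^{d-2})$, the field $\chi(\psi)\tilde\chi(x')\nabla^\perp\psi$ is smooth and divergence-free. Run it for half a period, reparametrizing time to obtain compact support. Then let $p\to\infty$ and let the cutoffs increase to one.
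\end{proof}

\subsection{Admissible operators}
Fix $b\in C^\infty(\R^d)$, positive on $(-1,1)^d$ and zero elsewhere, with $\sum_{j\in\Z^d}b(\cdot-j)=1$. For $n\ge0$ let $\B_n$ be the family of open sets
\[
B=z+(-2^{-n},2^{-n})^d\subset\T^d,\qquad z\in2^{-n}\Z^d/\Z^d,
\]
and let $b_B$ be the periodization of $b(2^n(\cdot-z))$. Thus $\sum_{B\in\B_n}b_B=1$, $\int b_B=2^{-nd}$ and $\B_0=\{\T^d\}$.

Let $\TT_B$ be the space of real zero-mean functions in $C_c^\infty(B)$, with norm $\|h\|_B=\|h/b_B\|_{L^\infty(B)}$. A partition of unity, followed by transfers of mass between overlapping cubes, shows that
\begin{equation}\label{eq:span}
\text{every real zero-mean smooth function belongs to }\textstyle\sum_{B\in\B_n}\TT_B .
\end{equation}
We write $p\otimes q$ for the operator $f\mapsto\la q,f\ra p$. The operators
\[
P_n=\sum_{B\in\B_n}2^{nd}\,b_B\otimes b_B
\]
are mean-preserving contractions on $L^2$, and they converge strongly to the identity.

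\begin{definition}
A family $A=(A^\nu)_{\nu\in\V_0}$ is \emph{$n$-admissible} if it is a finite sum
\[
A=P_n+\sum_kF_k\,p_k\otimes q_k,\qquad\sum_k\|F_k\|_X\|p_k\|_{B_k}\|q_k\|_{B_k}<\tfrac12,
\]
with $F_k\in X$ real, $B_k\in\B_n$ and $p_k,q_k\in\TT_{B_k}$.
\end{definition}

Short stirrings can imitate these operators, including their dependence on $\nu$.

\begin{prop}\label{prop:reach}
Let $A$ be $n$-admissible, let $\theta>0$, and fix countably many pairs $(f,g)\in\D\times C^\infty(\T^d)$. There are stirrings $U_r$ of duration $\theta$ and length at most $C_d2^{-n}$, with velocity vanishing on $[\theta/2,\theta]$, such that for each of these pairs
\[
\la U_rf,g\ra\to\la e^{\nu\theta\Delta}Af,g\ra\quad\text{in }X .
\]
\end{prop}

\begin{proof}
In Steps 1 and 2 we find times $t_r\to0$ and stirrings $Y_r,Z_r$, of duration one and length $\lesssim2^{-n}$, such that
\begin{equation}\label{eq:inviscid}
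\la Z_r^0e^{\nu t_r\Delta}Y_r^0f,g\ra\to\la Af,g\ra\quad\text{in }X\qquad\text{for all }f,g\in L^2 .
\end{equation}
By \eqref{eq:heat}, both sides are bounded bilinear maps $L^2\times L^2\to X$, uniformly in $r$. By a diagonal argument, we may therefore fix a dyadic grid $\mathcal Q$ of mesh at most $2^{-n}$ and consider only $f,g$ that are constant on its cubes. By Lemma \ref{lem:X}(iv), we may also assume that $F_k=\Psi_{s_k}$ with $s_k>0$, and that $\sum_k\|p_k\|_{B_k}\|q_k\|_{B_k}\le1$.

\emph{Step 1: decomposition of the kernel.} We have $A=\sum_BA_B$, where $A_B$ has kernel
\[
K_B(x,y)+\sum_{k:B_k=B}\big(|p_k(x)||q_k(y)|+\Psi_{s_k}p_k(x)q_k(y)\big)
\]
and
\[
K_B(x,y):=2^{nd}b_B(x)b_B(y)-\sum_{k:B_k=B}|p_k(x)||q_k(y)|\ge0 .
\]
We claim that there are finitely many weights $m_\gamma>0$, numbers $s_\gamma>0$ and cubes $I_\gamma^\pm,J_\gamma^\pm\in\mathcal Q$ contained in $B$ such that
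\begin{equation}\label{eq:gadget}
\la A_Bf,g\ra=\sum_\gamma m_\gamma\big(f_\gamma^+g_\gamma^++\Psi_{s_\gamma}f_\gamma^-g_\gamma^-\big),
\end{equation}
where $f_\gamma^\pm=\frac12(f(I_\gamma^+)\pm f(I_\gamma^-))$ and $g_\gamma^\pm=\frac12(g(J_\gamma^+)\pm g(J_\gamma^-))$.

The kernel $K_B$ gives terms with $I^+=I^-=I$, $J^+=J^-=J$ and weight $\int_{J\times I}K_B$. For the $k$-th summand, let $p_k^\pm,q_k^\pm$ denote positive and negative parts. Distribute the total weight $\|p_k\|_{L^1}\|q_k\|_{L^1}$ among the quadruples of cubes in proportion to
\[
\int_{I^+}q_k^+\int_{I^-}q_k^-\int_{J^+}p_k^+\int_{J^-}p_k^- .
\]
Since $p_k$ and $q_k$ have zero mean, the resulting terms sum to $\la|q_k|,f\ra\la|p_k|,g\ra+\Psi_{s_k}\la q_k,f\ra\la p_k,g\ra$. This proves \eqref{eq:gadget}. Taking $(f,g)=(\mathbf 1_I,1)$ and $(f,g)=(1,\mathbf 1_I)$, we obtain for each $I\in\mathcal Q$
\begin{equation}\label{eq:marg}
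\sum_\gamma\frac{m_\gamma}2\big(\mathbf 1_{I_\gamma^+=I}+\mathbf 1_{I_\gamma^-=I}\big)=\int_Ib_B=\sum_\gamma\frac{m_\gamma}2\big(\mathbf 1_{J_\gamma^+=I}+\mathbf 1_{J_\gamma^-=I}\big).
\end{equation}

\emph{Step 2: stripes.} Partition $\T^d$ into measurable sets $\Omega_B\subset B$ with $|\Omega_B\cap I|=\int_Ib_B$ for all $I\in\mathcal Q$. Partition each $\Omega_B$ into sets $C_\gamma$ of measure $m_\gamma$. From now on $\gamma$ runs over the indices of all $B$.

For small $t>0$ let $\lambda_\gamma$ be the integer part of $(s_\gamma/(4\pi^2t))^{1/2}$. As $t\to0$, $\zeta(\lambda_\gamma x_1)$ tends weakly to zero. We can therefore split $C_\gamma$ into two sets $C_\gamma^\pm$ of equal measure, depending on $t$, such that
\[
\mathbf 1_{C_\gamma^+}-\mathbf 1_{C_\gamma^-}=\mathbf 1_{C_\gamma}\zeta(\lambda_\gamma x_1)+o(1)\quad\text{in }L^2 .
\]
Sets of equal Lebesgue measure are isomorphic as measure spaces. By \eqref{eq:marg}, there are thus measure-preserving bijections $\Phi,\Phi'$ that preserve every $\Omega_B$ and satisfy $\Phi(C_\gamma^\pm)\subset I_\gamma^\pm$ and $\Phi'(C_\gamma^\pm)\subset J_\gamma^\pm$. Then
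\[
f\circ\Phi=\sum_\gamma\mathbf 1_{C_\gamma}\big(f_\gamma^++f_\gamma^-\zeta(\lambda_\gamma x_1)\big)+o(1)\quad\text{in }L^2,
\]
and similarly for $g\circ\Phi'$.

For fixed $h\in L^2$ and $j\in\Z$, put $h_t=he^{2\pi ij\lambda_\gamma x_1}$. Then
\[
\sup_{\|h'\|\le1}\big\|\la e^{\nu t\Delta}h_t,h'\ra-E_{j^2s_\gamma}\la h_t,h'\ra\big\|_X\to0\qquad\text{as }t\to0 .
\]
For trigonometric polynomials $h$ this follows from Lemma \ref{lem:X}(i), since $4\pi^2t|k+j\lambda_\gamma e_1|^2\to j^2s_\gamma$ for each $k$. The general case follows from \eqref{eq:heat}. Apply this with $h=\mathbf 1_{C_\gamma}$ to each term of the Fourier series of $\zeta$, and control the tail by \eqref{eq:heat}. The Riemann-Lebesgue lemma then gives, in $X$,
\[
\la e^{\nu t\Delta}(f\circ\Phi),g\circ\Phi'\ra\to\sum_\gamma m_\gamma\Big(f_\gamma^+g_\gamma^++f_\gamma^-g_\gamma^-\sum_j|\hat\zeta(j)|^2E_{j^2s_\gamma}\Big)=\la Af,g\ra .
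\]

The family $\B_n$ splits into at most $2^d$ classes of pairwise disjoint cubes (for $n=0$, regard $\T^d$ as the unit cube). Hence $\Phi$ and $\Phi'$ are compositions of at most $2^d$ maps, each acting inside disjoint cubes of side at most $2^{1-n}$. By Lemma \ref{lem:perm}, the operator $f\mapsto f\circ\Phi$ is a strong limit of operators $Y^0$, and $g\mapsto g\circ\Phi'$ is a strong limit of operators $(Z^0)^T$, with lengths $\lesssim2^{-n}$. Together with \eqref{eq:heat}, this proves \eqref{eq:inviscid}.

\emph{Step 3: restoring diffusion.} Let $f\in\D$ and $g\in C^\infty$. Expand $f$ and $e^{\nu(\theta-t_r)\Delta}g$ in Fourier series. By \eqref{eq:inviscid}, \eqref{eq:D} and dominated convergence,
\begin{equation}\label{eq:step3}
\la e^{\nu(\theta-t_r)\Delta}Z_r^0e^{\nu t_r\Delta}Y_r^0f,g\ra\to\la e^{\nu\theta\Delta}Af,g\ra\quad\text{in }X .
\end{equation}
Replacing the velocity $w_t$ of $Y_r$ by $\tau^{-1}w_{t/\tau}$ gives a stirring of duration $\tau$, with the same length and with solution operator $Y_r^{\tau\nu}$. The same holds for $Z_r$. For $t_r+2\tau<\theta/2$, the operator
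\[
U_{r,\tau}^\nu=e^{\nu(\theta-t_r-2\tau)\Delta}\,Z_r^{\tau\nu}\,e^{\nu t_r\Delta}\,Y_r^{\tau\nu}
\]
is therefore a stirring of the required form.

Fix $r$, and regard the four factors as operators from $H^{m+4}$ to $H^m$, for any $m$. By (S3), each factor and its $\nu$-derivative are bounded uniformly in $\nu$ and $\tau$. They differ from their values at $\tau=0$ by $O(\tau(1+|\nu|))$. By Lemma \ref{lem:X}(iii), $\la U_{r,\tau}f,g\ra$ differs from the left-hand side of \eqref{eq:step3} by $O(\tau)$ in $X$. Choose $\tau=\tau_r$ so that this error is at most $1/r$ for the first $r$ pairs.
\end{proof}

\subsection{The iteration}
Let $V_n$ be the space of zero-mean functions in the real span of $\{b_B\}_{B\in\B_n}$, and fix a basis $(f_i^n)_i$ of it. Let $X\otimes\TT_B$ denote the finite sums of elements of $\TT_B$ with real coefficients in $X$.

\begin{definition}
A stirring $S$ is \emph{$n$-good} if:
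\begin{enumerate}
\item[(G1)] for every $B\in\B_n$ there are $h_{B,i}\in X\otimes\TT_B$ with $\la Sf_j^{n+1},h_{B,i}\ra=\delta_{ij}$ on $\V_0$;
\item[(G2)] there is an $n$-admissible $\bar A$ with $\bar A^\nu S^\nu f=0$ for all $f\in V_{n+1}$ and $\nu\in\V_0$.
\end{enumerate}
\end{definition}

The zero velocity field, of any duration $\theta$, is $0$-good. For (G2) take $\bar A=P_0$. For (G1), the matrix $\la e^{\nu\theta\Delta}f_j^1,f_i^1\ra$ is positive definite on $\V_0$, and so invertible over $X$ by Lemma \ref{lem:X}(ii).

\begin{prop}\label{prop:iter}
Let $S$ be $n$-good and let $\theta>0$. There is a stirring $U$, of duration $\theta$ and length at most $C_d2^{-n}$, such that $(US)^T$ is $(n+1)$-good and
\begin{equation}\label{eq:small}
\|U^\nu S^\nu f\|\le2^{-n}\|f\|\qquad\text{for }f\in V_{n+1},\quad\nu\in\{\nu_1,\dots,\nu_n\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a non-degenerate annihilator.} For $B'\in\B_{n+1}$ let $O_{B'}$ be the image of $B'$ under the flow map of $S$. This open set meets every $B\in\B_n$. Otherwise $S^0(b_{B'}-\int b_{B'})$ would be constant on $B$, and so orthogonal to $\TT_B$, contradicting (G1) at $\nu=0$.

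By \eqref{eq:span}, choose finitely many $p_k\in\TT_{B_k}$, with $B_k\in\B_n$, whose span contains $V_{n+2}$. Let $\mathcal Z$ be a finite-dimensional space of smooth functions that contains the constants, the ranges of all $(\bar A^\nu)^T$, and all $h_{B,i}^\nu$.

We choose $q_k\in\TT_{B_k}$, one at a time, so that for every $B'$ their restrictions to $O_{B'}$ are linearly independent modulo $\mathcal Z|_{O_{B'}}$. This is possible because $O_{B'}\cap B_k$ is open and non-empty: at each step, each $B'$ excludes only a proper subspace of $\TT_{B_k}$. For small $\delta>0$, the family
\[
A=\bar A+\delta\sum_kp_k\otimes\Big(q_k-\sum_i\la Sf_i^{n+1},q_k\ra h_{B_k,i}\Big)
\]
is $n$-admissible. By (G1) and (G2),
\begin{equation}\label{eq:kill}
A^\nu S^\nu f=0\qquad\text{for }f\in V_{n+1},\quad\nu\in\V_0 .
\end{equation}

We claim that for all $B'\in\B_{n+1}$, $\nu\in\V_0$ and $0\ne f\in V_{n+2}$ there is $h\in\TT_{B'}$ with
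\begin{equation}\label{eq:nondeg}
\la e^{\nu\theta\Delta}A^\nu S^\nu h,f\ra\ne0 .
\end{equation}
Put $\varphi=(A^\nu)^Te^{\nu\theta\Delta}f$. Modulo $\mathcal Z$, it equals $\delta\sum_k\la p_k,e^{\nu\theta\Delta}f\ra q_k$. These coefficients do not all vanish, since $f$ is in the span of the $p_k$ and $\la f,e^{\nu\theta\Delta}f\ra>0$. So $\varphi$ is not constant on $O_{B'}$.

If \eqref{eq:nondeg} failed for every $h$, then $(S^\nu)^T\varphi$ would be constant on $B'$. For $\nu=0$, this says that $\varphi$ is constant on $O_{B'}$. For $\nu>0$, apply (S2) to $S^T$: analyticity makes $(S^\nu)^T\varphi$ constant on $\T^d$, and injectivity then makes $\varphi$ constant. Both cases are contradictions, so the claim holds.

The product of $\V_0$ with the unit sphere of $V_{n+2}$ is compact. For each $B'$ there are therefore finitely many $h_l\in\TT_{B'}$ such that the real matrix
\[
M=\big(\la e^{\nu\theta\Delta}ASh_l,f_j^{n+2}\ra\big)_{l,j}
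\]
is injective at every $\nu\in\V_0$. Its entries belong to $X$. By Lemma \ref{lem:X}(ii), applied to the determinant, $M^TM$ is invertible over $X$.

\emph{Step 2: choice of the stirring.} Apply Proposition \ref{prop:reach} to $A$ and to the following pairs $(Sh,g)$. The function $h$ is one of the $h_l$, for some $B'$, or one of the $f_i^{n+1}$. The function $g$ is one of the $f_j^{n+2}$ or a Fourier mode. We show that $U=U_r$ has the required properties for large $r$. Write $S'_r=(U_rS)^T$.

By \eqref{eq:kill}, for $f\in V_{n+1}$ every Fourier coefficient of $U_r^\nu S^\nu f$ tends to zero. Moreover, $U_r^\nu$ is a contraction followed by $e^{\nu\theta\Delta/2}$, which is compact for $\nu>0$. Thus $\|U_r^\nu S^\nu f\|\to0$ for each $\nu\in\V$, which gives \eqref{eq:small}.

For each $B'$, the matrices $M_r=(\la S_r'f_j^{n+2},h_l\ra)_{l,j}$ converge to $M$ over $X$. For large $r$ they therefore have left inverses $M_r^+=(M_r^TM_r)^{-1}M_r^T$, bounded in $X$ uniformly in $r$. The functions
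\[
h^r_{B',i}=\sum_l(M_r^+)_{il}\,h_l\in X\otimes\TT_{B'}
\]
verify (G1) for $S_r'$ at level $n+1$.

It remains to check (G2). For $B\in\B_{n+1}$, \eqref{eq:kill} gives
\[
c^r_{B,j}:=\la S_r'f_j^{n+2},b_B\ra=\big\la U_rS\big(b_B-\textstyle\int b_B\big),f_j^{n+2}\big\ra\to0\quad\text{in }X .
\]
Also $\sum_Bc^r_{B,j}=0$, since $S_r'$ preserves means. By \eqref{eq:span}, write $2^{(n+1)d}b_B-1=\sum_{B'\in\B_{n+1}}g_{B,B'}$ with $g_{B,B'}\in\TT_{B'}$ independent of $r$. Then
\[
P_{n+1}S_r'f_j^{n+2}=\sum_{B,B'}c^r_{B,j}\,g_{B,B'} .
\]
Consequently the operator
\[
P_{n+1}-\sum_{B,B',j}c^r_{B,j}\;g_{B,B'}\otimes h^r_{B',j}
\]
annihilates $S_r'V_{n+2}$ for every $\nu\in\V_0$. It is $(n+1)$-admissible for large $r$, because the $c^r_{B,j}$ tend to zero while the $M_r^+$ stay bounded.
\end{proof}

\subsection{Dissipation}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Put $s_j=2^{-j-2}$ for $j\geq0$. Let $v=0$ on $[s_0,1-s_0]$, and let $S_0$ be the corresponding $0$-good stirring. Given an $n$-good stirring $S_n$, with $n\in\{2j,2j+1\}$, apply Proposition \ref{prop:iter} with $\theta=s_j-s_{j+1}$. Call the resulting stirring $U_n$, and set $S_{n+1}=(U_nS_n)^T$.

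Define $v$ on $[1-s_j,1-s_{j+1}]$ as the velocity of $U_{2j}$, and on $[s_{j+1},s_j]$ as the velocity of $U_{2j+1}^T$. Then $v$ is smooth on $\T^d\times(0,1)$, and $\int_0^1\|v_t\|_{L^\infty}dt\le C_d\sum_n2^{-n}$. Since
\[
S_{2j+2}=U_{2j}\,S_{2j}\,U_{2j+1}^T,
\]
the operator $S_{2j}$ is the solution operator from time $s_j$ to time $1-s_j$.

Let $\rho$ be a weak solution, for any $\nu>0$. Weak continuity and \eqref{eq:energy} give $\rho_s\to\rho_0$ strongly as $s\downarrow0$. On compact subintervals of $(0,1)$ the field is smooth, so $\rho$ evolves by the classical solution operators and satisfies the energy equality. These operators are contractions, so $\rho$ is unique.

Now let $\nu\in\V$. Since $P_{2j+1}\rho_0\in V_{2j+1}$, \eqref{eq:small} gives for large $j$
\[
\|\rho_{1-s_{j+1}}\|=\|U_{2j}^\nu S_{2j}^\nu\rho_{s_j}\|\le\|\rho_{s_j}-P_{2j+1}\rho_0\|+4^{-j}\|\rho_0\| .
\]
The right-hand side tends to zero and $\|\rho_t\|$ is non-increasing, so \eqref{eq:total} holds. Letting $j\to\infty$ in the energy equality on $[s_j,1-s_j]$ completes the proof.
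\end{proof}

\begin{rmk}
The singularity at $t=0$ cannot be avoided. Suppose that $v\in L^1((0,1),L^2)$ is smooth on $\T^d\times[0,1)$ and totally dissipates all zero-mean data for some $\nu>0$. By backward uniqueness for the transpose, the solution operator from time $0$ to any $s<1$ has dense range. Hence the datum $g=\sin(2\pi x_1)$, prescribed at time $s$, is also totally dissipated. But $\la\rho_t,g\ra$ varies on $[s,1)$ by at most $C\int_s^1(\nu+\|v_t\|)\,dt$, which is a contradiction for $s$ close to $1$.

We do not know whether Theorem \ref{thm:int} holds with $v\in L^p_tL^\infty_x$ for some $p\in(1,2)$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
For each $i\ge1$ put $\omega_i=\omega(2^{1-i})-\omega(2^{-i})$. Add to $\V$ finitely many points of $(2^{-i-1},2^{-i})$ whose sum lies in $[\omega_i,\omega_i+2^{-i}]$. Then $\V$ remains summable, and
\[
\sum_{\kappa\in\V,\ \kappa<\nu}\kappa\ge\omega(\nu)\qquad\text{for all }\nu\in(0,1).
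\]
Let $v$ be the corresponding field and let $\|g\|\le1$. The functions $\la S_{2j}^\nu\rho_0,g\ra$ are holomorphic for $\re\nu>0$ and bounded by $\|\rho_0\|$. For real $\nu$ they converge to $\la\rho_1,g\ra$. By Vitali's theorem, the limit extends to a holomorphic function with the same bound, and it vanishes on $\V$. Dividing by Blaschke factors gives
\[
|\la\rho_1,g\ra|\le\|\rho_0\|\prod_{\kappa\in\V}\frac{|\nu-\kappa|}{\nu+\kappa}\le\|\rho_0\|\prod_{\kappa\in\V,\ \kappa<\nu}e^{-\kappa/\nu}\le e^{-\omega(\nu)/\nu}\|\rho_0\| .
\]

For the converse, take the function $F\not\equiv0$ and the solutions from Section \ref{ssec:obs}, so that $\|\rho_1^\nu\|\ge\|F(\nu)\|$. By the Phragm\'en-Lindel\"of principle, a non-zero bounded holomorphic function on the right half-plane cannot decay faster than every exponential along the real axis. It remains to apply this to $z\mapsto F(1/z)$.
\end{proof}

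\end{document}
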